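\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\def\ox{\otimes}
\def\M{\mathbb M}
\def\LM{\mathbb L}
\def\id{\mathsf{id}}
\def\op{\mathsf{op}}
\def\pibarL{\overline \sqcap^L}
\def\pibarR{\overline \sqcap^R}
\def\piL{\sqcap^L}
\def\piR{\sqcap^R}
\def\taubar{\overline\tau}

\begin{document}

\title[Weak multiplier bialgebras without regularity]{Weak multiplier bialgebras without regularity or fullness assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The comultiplication of every weak multiplier bialgebra is shown to be full, and its base algebras to be direct sums of finite dimensional separable Frobenius algebras. The idempotent non-degenerate modules form a monoidal category via the tensor product over the base algebra. This removes both hypotheses, regularity and fullness, from the main theorems of B\"ohm, G\'omez-Torrecillas and L\'opez-Centella. Furthermore, every separability idempotent in the sense of Van Daele is shown to be regular. It follows that every weak multiplier Hopf algebra is a weak multiplier bialgebra.
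\end{abstract}
\maketitle

\section*{Introduction}

The linear span of a small category is a {\em weak multiplier bialgebra}, a notion due to B\"ohm, G\'omez-Torrecillas and L\'opez-Centella \cite{BGL}. Its identity arrows span a direct sum of copies of the ground field, and modules are tensored over this subalgebra. In a unital weak bialgebra \cite{BNS}, the same role is played by a finite dimensional separable Frobenius algebra. One may ask what plays it in general.

Any weak multiplier bialgebra $A$ has two {\em base algebras} $R$ and $L$ inside its multiplier algebra. The main results of \cite{BGL} (Theorems 4.6 and 5.6 there) say that $R$ is a coseparable co-Frobenius coalgebra, and that the idempotent non-degenerate $A$-modules form a monoidal category under $\ox_R$. They are proven under two hypotheses on the comultiplication $\Delta$. The first is {\em regularity}: besides $\Delta(a)(1\ox b)$ and $(b\ox 1)\Delta(a)$, which lie in $A\ox A$ by the axioms, so do $(1\ox b)\Delta(a)$ and $\Delta(a)(b\ox 1)$. The second is {\em fullness}: the legs of $\Delta$ span $A$. Both hypotheses are kept in the subsequent work on comodules \cite{B:comod}, on Yetter--Drinfeld modules \cite{B:YD} and on the Larson--Sweedler theorem \cite{KVD}. In their extension of the theory to braided monoidal categories, B\"ohm, G\'omez-Torrecillas and Lack \cite{BGLack} replace fullness by one of its consequences, and they retain regularity.

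Our first aim is to show that neither hypothesis is needed, over any field. The reasons are different. Fullness follows from the axioms. Regularity does not, as we show by an example, but the theorems hold without it. The key is to prove that each element $r$ of $R$ generates a finite dimensional ideal and lies in $rRr$. This makes $R$ a direct sum of finite dimensional simple algebras, and the rest is deduced from this decomposition. For regular and full comultiplications over $\mathbb C$, the decomposition was known from Van Daele's description of {\em regular} separability idempotents \cite[Section 4]{VD:sep}, see \cite[Theorem 1.10]{KVD}.

Our second aim concerns the {\em weak multiplier Hopf algebras} of Van Daele and Wang \cite{VDW1}. The regular ones are weak multiplier bialgebras by \cite[Theorem 2.9]{BGL}. For the others, the identity
\begin{equation}\label{eq:wm}\tag{wm}
(\epsilon\ox\epsilon)((a\ox 1)\Delta(b)(1\ox c))=\epsilon(abc)
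\end{equation}
was not obtained in \cite{BGL}, where it is suggested that it may fail. We prove that it always holds. Van Daele and Wang showed in \cite{VDW2} that the canonical idempotent of any weak multiplier Hopf algebra is a separability idempotent. Such idempotents are proven in \cite{VD:sep} to be regular in the finite dimensional, the commutative and the self-adjoint cases, and the existence of non-regular ones is left open there. We show by a dimension count that there are none, and derive \eqref{eq:wm} from this.

Section \ref{sec:prelims} recalls the axioms and gives a non-regular example. In Section \ref{sec:counital} we study those counital maps which, without regularity, are at first only one-sided multipliers. The structure theorem for the base algebras, Theorem \ref{thm:main}, is proven in Section \ref{sec:base}, and it is applied to modules in Section \ref{sec:modules}. Section \ref{sec:sep} treats separability idempotents and Section \ref{sec:hopf} treats weak multiplier Hopf algebras.

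\section{Preliminaries on weak multiplier bialgebras}\label{sec:prelims}

Algebras are associative, not necessarily unital, over a field $k$. For subspaces $X$ and $Y$ of an algebra, $XY$ is the linear span of the products. Let $A$ be an algebra which is idempotent (that is, $AA=A$) and non-degenerate (that is, $aA=0$ or $Aa=0$ only for $a=0$). We write $\M(A)$ for its multiplier algebra and $\LM(A)$ for the algebra of {\em left multipliers}, that is, of right $A$-module maps $A\to A$. Thus $A\subseteq \M(A)\subseteq \LM(A)$. An equality involving both $\M(A\ox A)$ and $\LM(A)\ox \LM(A)$ is meant in $\LM(A\ox A)$, which contains both.

For vector spaces $X,Y$ and $z\in X\ox Y$, the {\em left leg} of $z$ is the smallest subspace $X_0$ such that $z\in X_0\ox Y$. The {\em right leg} is defined symmetrically. The two legs have the same finite dimension and $z$ lies in their tensor product.

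\begin{lemma}\label{lem:legs}
For a vector space $X$, the left leg of $z\in X\ox \M(A)$ is the sum of the left legs of $z(1\ox a)$ for $a\in A$. It is also the sum of the left legs of $(1\ox a)z$. The same holds with the tensor factors interchanged.
\end{lemma}

\begin{proof}
Either sum $X_0$ is contained in the left leg of $z$. Write the image of $z$ in $(X/X_0)\ox\M(A)$ as $\sum_j x_j\ox m_j$ with linearly independent $x_j$. Then $m_jA=0$, respectively $Am_j=0$. So $m_j=0$ for all $j$.
\end{proof}

\begin{definition}[{\cite[Definition 2.1]{BGL}}]
A {\em weak multiplier bialgebra} is an idempotent non-degenerate algebra $A$ with an idempotent $E\in\M(A\ox A)$, a multiplicative linear map $\Delta:A\to\M(A\ox A)$ and a linear map $\epsilon:A\to k$, such that the following hold for all $a,b,c\in A$.
\begin{itemize}
\item[(i)] $T_1(a\ox b):=\Delta(a)(1\ox b)$ and $T_2(a\ox b):=(a\ox 1)\Delta(b)$ lie in $A\ox A$.
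\item[(ii)] $(T_2\ox\id)(\id\ox T_1)=(\id\ox T_1)(T_2\ox\id)$.
\item[(iii)] $(\epsilon\ox\id)T_1=\mu=(\id\ox\epsilon)T_2$, where $\mu$ is the multiplication.
\item[(iv)] $\Delta(A)(A\ox A)=E(A\ox A)$ and $(A\ox A)\Delta(A)=(A\ox A)E$.
\item[(v)] $(E\ox 1)(1\ox E)=E^{(3)}=(1\ox E)(E\ox 1)$.
\item[(vi)] $(\epsilon\ox\id)((1\ox a)E(b\ox c))=(\epsilon\ox\id)(\Delta(a)(b\ox c))$ and\\
$(\epsilon\ox\id)((a\ox b)E(1\ox c))=(\epsilon\ox\id)((a\ox b)\Delta(c))$.
\end{itemize}
Here $E^{(3)}:=(\overline{\Delta\ox\id})(E)=(\overline{\id\ox\Delta})(E)$, and the bars denote the multiplicative extensions to the multiplier algebras provided by (iv), see \cite[Section 1]{BGL}.

The comultiplication (or the weak multiplier bialgebra) is {\em regular} if also $(1\ox b)\Delta(a)$ and $\Delta(a)(b\ox 1)$ always lie in $A\ox A$. It is {\em full} if the left legs of the values of $T_1$ span $A$, and so do the right legs of the values of $T_2$.
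\end{definition}

Axiom (iv) gives $E\Delta(a)=\Delta(a)=\Delta(a)E$, which we use without mention. The following facts are proven for every weak multiplier bialgebra in \cite[Propositions 2.4--2.6, Lemmas 3.1 and 3.3--3.5]{BGL}. There are linear maps $\pibarL,\pibarR:A\to\M(A)$ whose images, the {\em base algebras} $L:=\pibarL(A)$ and $R:=\pibarR(A)$, are commuting subalgebras. For $a,b\in A$, $l\in L$ and $r\in R$,
\begin{gather}
(a\ox 1)E\in A\ox L,\qquad E(1\ox a)\in R\ox A,\label{eq:finite}\\
\pibarL(a)=(\epsilon\ox\id)((a\ox 1)E),\qquad \pibarR(a)=(\id\ox\epsilon)(E(1\ox a)),\label{eq:pibar}\\
\pibarL(a)b=(\epsilon\ox\id)T_2(a\ox b),\qquad b\pibarR(a)=(\id\ox\epsilon)T_1(b\ox a),\label{eq:pibarT}\\
\epsilon(\pibarL(a)b)=\epsilon(ab)=\epsilon(a\pibarR(b)),\label{eq:counit}\\
\overline\Delta(l)=(l\ox 1)E=E(l\ox 1),\qquad \overline\Delta(r)=(1\ox r)E=E(1\ox r).\label{eq:Deltabase}
\end{gather}
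By \eqref{eq:finite} and \eqref{eq:pibar}, $L$ is the sum of the right legs of the elements $(a\ox 1)E$, and $R$ is the sum of the left legs of the elements $E(1\ox a)$.

The next lemma is proven as \cite[Lemma 1.1]{VDW2}.

\begin{lemma}\label{lem:faithful}
Let $A$ be a weak multiplier bialgebra and $m\in\LM(A)$. If $E(m\ox 1)=0$ or $E(1\ox m)=0$, then $m=0$.
\end{lemma}

\begin{proof}
Take $a,b,c\in A$. In the first case $T_2(a\ox b)(mc\ox 1)=0$, so $ab(mc)=0$ by (iii). In the second case $T_1(a\ox mc)=0$, so $a(mc)=0$. Non-degeneracy gives $mc=0$.
\end{proof}

Regularity does not follow from the axioms. The idea of using infinite matrices in the following example is borrowed from Van Daele's non-regular coproducts \cite[Section 3]{VD:refl}.

\begin{example}\label{ex:nonregular}
Let $P$ be the algebra spanned by matrix units $e_{mn}$, for $m,n\geq 0$. For $n\geq 1$ put $x_n:=e_{nn}+e_{n0}$ and $y_n:=e_{nn}+e_{0n}$. Both are families of orthogonal idempotents. For $z\in P$ we have $zx_n=0=y_nz$ for almost all $n$. Hence
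$$
p:=\sum_{n\geq 1}x_n\ox y_n
$$
is an idempotent in $\M(P\ox P)$, and $p(1\ox z)$ and $(z\ox 1)p$ lie in $P\ox P$. The subalgebra $D:=kp+P\ox P$ of $\M(P\ox P)$ is idempotent and non-degenerate. Consider the direct sum of algebras
$$
A:=\bigoplus_{0\leq i\leq j\leq 2}A_{ij},\qquad A_{ii}:=k,\quad A_{01}:=P,\quad A_{12}:=P,\quad A_{02}:=D,
$$
and let $1_{ij}\in\M(A)$ be the projection to $A_{ij}$. For $d\in D$, let $\iota(d)\in\M(A\ox A)$ act as $d$ on $A_{01}\ox A_{12}$ and as zero on the other summands. Define
\begin{align*}
\Delta(1_{ii})&:=1_{ii}\ox 1_{ii},\\
\Delta(a)&:=1_{ii}\ox a+a\ox 1_{jj}&&\text{for } a\in A_{ij},\ j=i+1,\\
\Delta(d)&:=1_{00}\ox d+\iota(d)+d\ox 1_{22}&&\text{for } d\in A_{02}.
\end{align*}
Put $\epsilon(1_{ii}):=1$, $\epsilon(A_{ij}):=0$ for $i<j$, and $E:=\sum_{i\leq j\leq m}1_{ij}\ox 1_{jm}$.

The map $\Delta$ is multiplicative because its terms are supported on different summands. Axiom (i) holds by the properties of $p$, and (iii) is immediate. Axiom (iv) holds since each $A_{ij}$ is idempotent and $D$ contains $P\ox P$. Axiom (v) follows from $\overline\Delta(1_{im})=\sum_j1_{ij}\ox 1_{jm}$. For (ii), note that both iterated comultiplications of $a$ are supported on the summands $A_{ij}\ox A_{jm}\ox A_{mn}$. In each of these, two adjacent indices are equal, and both iterates arise from the same component of $\Delta(a)$ by inserting the unit of the corresponding factor $k$. Finally, both sides of the first equality in (vi) vanish for $b\in A_{ij}$ with $i<j$, and they equal $\sum_j1_{ij}ac$ for $b=1_{ii}$. The second equality is checked in the same way.

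So $A$ is a weak multiplier bialgebra. It is not regular: for $e_{00}\in A_{12}$, the multiplier $(1\ox e_{00})\Delta(p)=\sum_{n\geq 1}x_n\ox e_{0n}$ is not in $A\ox A$.
\end{example}

\section{The counital maps}\label{sec:counital}

In Sections \ref{sec:counital}--\ref{sec:modules}, $A$ is an arbitrary weak multiplier bialgebra over a field. For $a\in A$, define a left multiplier $\piL(a)$ and a right multiplier $\piR(a)$ by
$$
\piL(a)b:=(\epsilon\ox\id)(E(a\ox b)),\qquad b\piR(a):=(\id\ox\epsilon)((b\ox a)E).
$$
They will turn out to be two-sided multipliers only in Theorem \ref{thm:main}. The first equality in (vi) reads
\begin{equation}\label{eq:piL}
(\epsilon\ox\id)(\Delta(a)(b\ox c))=a(\piL(b)c).
\end{equation}
We need one-sided versions of some identities which were obtained in the regular case in \cite[Section 3]{BGL}.

\begin{lemma}\label{lem:piL}
For $a,b\in A$ and $l\in L$, the following hold.
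\begin{itemize}
\item[(1)] $(\id\ox\piL)T_2(a\ox b)=(a\ox 1)E(b\ox 1)$.
\item[(2)] $E(\pibarR(a)\ox 1)=E(1\ox\piL(a))$.
\item[(3)] $\piL(la)=l\piL(a)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1). For $c\in A$, axiom (v) gives
$$
(1\ox E)(T_2(a\ox b)\ox c)=(a\ox 1\ox 1)E^{(3)}(\Delta(b)\ox c)=(T_2\ox\id)(a\ox E(b\ox c)).
$$
Apply $\id\ox\epsilon\ox\id$ and use (iii).

(2). Evaluate both sides of (ii) on $d\ox b\ox c$, multiply on the right by $1\ox a\ox 1$, and apply $\id\ox\epsilon\ox\id$. Using \eqref{eq:pibarT} on the left hand side and \eqref{eq:piL} on the right hand side, we get
$$
(d\ox 1)\Delta(b)(\pibarR(a)\ox c)=(d\ox 1)\Delta(b)(1\ox\piL(a)c).
$$
Since $b,c,d$ are arbitrary, the claim follows by (iv).

(3). By \eqref{eq:Deltabase}, $\Delta(b)(la\ox c)=\Delta(bl)(a\ox c)$. So \eqref{eq:piL} gives $b(\piL(la)c)=bl(\piL(a)c)$ for all $b,c\in A$.
\end{proof}

\begin{lemma}\label{lem:counit}
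If $w\in A$ and $\piL(w)\in L$, then $\epsilon(b\piL(w))=\epsilon(bw)$ for all $b\in A$.
\end{lemma}

\begin{proof}
For $x,y\in A$, Lemma \ref{lem:piL}~(2) gives
$$
T_2(x\ox y)(\pibarR(w)\ox 1)=T_2(x\ox y)(1\ox\piL(w))
$$
in $A\ox A$. Applying $\epsilon\ox\epsilon$ and using (iii) and \eqref{eq:pibarT}, we obtain $\epsilon(xy\pibarR(w))=\epsilon(\pibarL(x)y\piL(w))$. Since $y\piL(w)\in A$, \eqref{eq:counit} turns this into $\epsilon(xyw)=\epsilon(xy\piL(w))$. The products $xy$ span $A$.
\end{proof}

The next proposition supplies the symmetry that we use in place of regularity.

\begin{proposition}\label{prop:mirror}
For all $a,b,c\in A$,
\begin{equation}\label{eq:piR}
(\id\ox\epsilon)((a\ox b)\Delta(c))=(a\piR(b))c.
\end{equation}
Consequently, the opposite algebra of $A$ is a weak multiplier bialgebra via the flipped comultiplication, the flipped idempotent and the same counit.
\end{proposition}

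\begin{proof}
By Lemma \ref{lem:piL}~(1) and \eqref{eq:finite}, $\piL$ maps the right leg of $T_2(a\ox c)$ into $L$. So Lemma \ref{lem:counit} applies to the elements of this leg, and
\begin{align*}
(\id\ox\epsilon)((1\ox b)T_2(a\ox c))&=(\id\ox\epsilon)\big((1\ox b)(\id\ox\piL)T_2(a\ox c)\big)\\
&=(\id\ox\epsilon)((a\ox b)E(c\ox 1)).
\end{align*}
This is \eqref{eq:piR}. Axioms (i)--(v) are unchanged if the order of the products and the order of the tensor factors are both reversed. The first equality in (vi) turns into \eqref{eq:piR}. The second one turns into $(\id\ox\epsilon)((a\ox 1)E(b\ox c))=(\id\ox\epsilon)(\Delta(a)(b\ox c))$, whose sides are both equal to $a\pibarR(c)b$ by \eqref{eq:pibar} and \eqref{eq:pibarT}.
\end{proof}

Thus any statement proven for all weak multiplier bialgebras has a valid {\em mirror image}. It is obtained by reversing all products and tensor products, and interchanging $T_1$ with $T_2$, $L$ with $R$, and left multipliers with right multipliers.

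\section{The structure of the base algebras}\label{sec:base}

We first show that multiplying $E$ by an element of a base algebra yields a finite tensor.

\begin{lemma}\label{lem:tau}
There is an injective anti-multiplicative linear map $\taubar:R\to\LM(A)$, $\pibarR(a)\mapsto\piL(a)$. Its image contains $L$. For all $r\in R$,
$$
E(r\ox 1)=E(1\ox\taubar(r))\in R\ox L\qquad\text{and}\qquad (r\ox 1)E\in R\ox L.
$$
\end{lemma}

\begin{proof}
By Lemma \ref{lem:piL}~(2) and Lemma \ref{lem:faithful}, $\taubar$ is well-defined and injective, and $E(r\ox 1)=E(1\ox\taubar(r))$. It is anti-multiplicative since
$$
E(rs\ox 1)=E(s\ox\taubar(r))=E(1\ox\taubar(s)\taubar(r)).
$$
By Lemma \ref{lem:piL}~(1) and Lemma \ref{lem:legs}, the right leg of each $(a\ox 1)E$ lies in $\piL(A)$. So $L\subseteq\taubar(R)$.

For $r=\pibarR(a)$, put $z:=(\id\ox\piL)(E(1\ox a))\in R\ox\LM(A)$. For any $b\in A$, \eqref{eq:finite} and Lemma \ref{lem:piL}~(3) give
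$$
(b\ox 1)z=((b\ox 1)E)(1\ox\piL(a))=((b\ox 1)E)(r\ox 1)\in A\ox L.
$$
Hence $z=E(r\ox 1)$, and $z\in R\ox L$ by Lemma \ref{lem:legs}. Since $L\subseteq\taubar(R)$, it follows that $E(1\ox l)\in R\ox L$ for all $l\in L$. The mirror image of this is the last claim.
\end{proof}

We do not know yet that $\taubar(R)\subseteq L$. So we put $I:=\taubar^{\,-1}(L)\subseteq R$; then $L=\taubar(I)$.

\begin{lemma}\label{lem:vN}
For any $r\in R$, the following hold.
\begin{itemize}
\item[(1)] The legs of $E(r\ox 1)$ are $Rr$ and $\taubar(rI)$. In particular, $rI\subseteq I$ and $\dim rI=\dim Rr<\infty$.
\item[(2)] $rR$ is finite dimensional.
\item[(3)] $r\in rRr$.
\end{itemize}
\end{lemma}

\begin{proof}
(1). We use Lemma \ref{lem:legs}. The left leg is the sum of the left legs of the elements $E(1\ox a)(r\ox 1)$, which is $Rr$. The right leg is the sum of the right legs of the elements $((a\ox 1)E)(1\ox\taubar(r))$, which is $L\taubar(r)=\taubar(rI)$. It lies in $L$ by Lemma \ref{lem:tau}.

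(2). In the same way, $rR$ is the left leg of $(r\ox 1)E\in R\ox L$.

(3). By (1) we can write $E(r\ox 1)=\sum_j t_jr\ox\taubar(rs_j)$ with $s_j,t_j\in R$. Multiplying on the left by the idempotent $E$, we get
$$
E(r\ox 1)=\sum_jE(1\ox\taubar(rs_j))(t_jr\ox 1)=E\Big(\sum_jrs_jt_jr\ox 1\Big).
$$
So $r=\sum_jrs_jt_jr$ by Lemma \ref{lem:faithful}.
\end{proof}

The structure that emerges will occur again in Section \ref{sec:sep}, so we give it a name.

\begin{definition}\label{def:block}
Let $B$ and $C$ be non-degenerate algebras. An idempotent $E\in\M(B\ox C)$ has {\em block form} if the following hold.
\begin{itemize}
\item[(a)] $B=\bigoplus_iB_i$ and $C=\bigoplus_iC_i$, over the same index set, where $B_i$ and $C_i$ are finite dimensional simple algebras with units $q_i$ and $p_i$.
\item[(b)] $E_i:=E(q_i\ox 1)=E(1\ox p_i)$ is an element of $B_i\ox C_i$ with legs $B_i$ and $C_i$.
\item[(c)] There are anti-isomorphisms $\taubar:B\to C$ and $\sigma:C\to B$, with $\taubar(B_i)=C_i$ and $\sigma(C_i)=B_i$, such that for all $b\in B$ and $c\in C$,
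$$
E(b\ox 1)=E(1\ox\taubar(b))\qquad\text{and}\qquad(1\ox c)E=(\sigma(c)\ox 1)E.
$$
\end{itemize}
\end{definition}

The following is the familiar finite dimensional computation, done block by block; compare \cite[Section 4]{BGL} and \cite[Section 1]{VD:sep}.

\begin{lemma}\label{lem:block}
Let $E$ have block form and put $F_i:=(\id\ox\sigma)E_i$. There is a unique linear map $\varepsilon:B\to k$ such that $(\varepsilon\ox\id)E_i=p_i$ for all $i$. For $b\in B_i$,
\begin{equation}\label{eq:F}
(b\ox 1)F_i=F_i(1\ox b),\qquad \mu(F_i)=(\varepsilon\ox\id)F_i=(\id\ox\varepsilon)F_i=q_i,
\end{equation}
and $F_i$ is the flip of $(\id\ox\taubar^{\,-1})E_i$. Thus $B_i$ is a separable Frobenius algebra. With the comultiplication $\delta(b):=(b\ox 1)F_i$, for $b\in B_i$, and the counit $\varepsilon$, $B$ is a coseparable co-Frobenius coalgebra. Its Nakayama automorphism is $\sigma\taubar$; that is, $\varepsilon(b'b)=\varepsilon(\sigma\taubar(b)b')$ for all $b,b'\in B$.
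\end{lemma}

\begin{proof}
By (b), $E_i=\sum_jx_j\ox y_j$ for bases $\{x_j\}$ of $B_i$ and $\{y_j\}$ of $C_i$. The values $\varepsilon(x_j)$ have to be the coordinates of $p_i$, and this defines $\varepsilon$. Clearly $(\varepsilon\ox\id)F_i=q_i$. Applying $\id\ox\sigma$ to $(\sigma(c)\ox 1)E_i=(1\ox c)E_i$, we get the first equality in \eqref{eq:F}. From $E_i=E_i^2=(\mu(F_i)\ox 1)E_i$ we get $\mu(F_i)=q_i$.

Applying $\varepsilon\ox\id$ to the equalities in (c), we obtain for $b\in B_i$
\begin{equation}\label{eq:dual}
\sum_j\varepsilon(x_jb)y_j=\taubar(b),\qquad\sum_j\varepsilon(bx_j)\sigma(y_j)=b.
\end{equation}
Comparing coefficients gives $\varepsilon(x_jb)=\varepsilon(\sigma\taubar(b)x_j)$. The second equality in \eqref{eq:dual} also shows that $\varepsilon(\sigma(y_m)x_j)$ is the Kronecker symbol. So the form $\varepsilon\mu$ is non-degenerate and $\sum_jx_j\varepsilon(\sigma(y_j)b)=b$. For $b=q_i$ this completes \eqref{eq:F}. By \eqref{eq:dual} again,
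$$
\sum_j\taubar^{\,-1}(y_j)\ox x_j=\sum_{j,m}\taubar^{\,-1}(y_j)\varepsilon(x_jx_m)\ox\sigma(y_m)=F_i.
$$

By \eqref{eq:F}, $\delta$ is counital and it is a bimodule section of $\mu$. It is coassociative since both iterates send $b$ to $\sum_{j,m}bx_m\ox\sigma(y_m)x_j\ox\sigma(y_j)$. So $\mu$ is a bicomodule retraction of $\delta$, which is coseparability. Finally, the non-degenerate form $\varepsilon\mu$ is balanced:
$$
(\id\ox\varepsilon)(\delta(b)(1\ox b'))=bb'=(\varepsilon\ox\id)((b\ox 1)\delta(b')).
$$
Hence $B$ is left and right co-Frobenius.
\end{proof}

\begin{theorem}\label{thm:main}
For any weak multiplier bialgebra $A$ over a field, the following assertions hold.
\begin{itemize}
\item[(1)] $E$ restricts to a multiplier of $R\ox L$ which has block form. In particular, $R$ and $L$ are anti-isomorphic direct sums of finite dimensional simple separable algebras.
\item[(2)] $\piL(A)=L$ and $\piR(A)=R$. The anti-isomorphisms in (1) obey $\taubar\,\pibarR=\piL$ and $\sigma\pibarL=\piR$.
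\item[(3)] $A=LA=AL=RA=AR$, and the comultiplication is full.
\item[(4)] $R$ is a coseparable co-Frobenius coalgebra, with counit $\piR(a)\mapsto\epsilon(a)$ and Nakayama automorphism $\sigma\taubar$. The mirror image holds for $L$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) and (2). By Lemma \ref{lem:vN}, $J:=RrR$ is a finite dimensional ideal of $R$ containing $r$. Any $x\in J$ can be written as $x=xsx$ with $s\in R$, and replacing $s$ by $sxs$ we may take $s\in J$. If $x$ is in the radical of $J$, then so is the idempotent $xs$, whence $xs=0$ and $x=0$. So $J$ is semisimple, and in particular it has a unit. The unit of an ideal is central, so the simple components of $J$ are ideals of $R$. Therefore $R=\bigoplus_iR_i$, with finite dimensional simple algebras $R_i$ with units $q_i$.

Apply Lemma \ref{lem:vN}~(1) to $r=q_i$. The subspace $q_iI$ of $R_i\cap I$ has the same dimension as $Rq_i=R_i$. So $R_i\subseteq I$ for all $i$; that is, $I=R$. Thus $\taubar$ is an anti-isomorphism $R\to L$ and $\piL(A)=L$. In the mirror image, $\piR(A)=R$ and there is an anti-isomorphism $\sigma:L\to R$, $\pibarL(a)\mapsto\piR(a)$, such that $(1\ox l)E=(\sigma(l)\ox 1)E$.

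By Lemma \ref{lem:tau}, $E$ restricts to a multiplier of $R\ox L$. Put $L_i:=\taubar(R_i)$ and $p_i:=\taubar(q_i)$. By Lemma \ref{lem:vN}~(1), $E(q_i\ox 1)=E(1\ox p_i)$ has legs $R_i$ and $L_i$. Since $q_i$ is central in $R$ and $p_i$ is central in $L$, \eqref{eq:finite} shows that $q_i\ox 1$ and $1\ox p_i$ commute with $E$. Hence $(q_i\ox 1)E=(1\ox p_i)E=(\sigma(p_i)\ox 1)E$. By the mirror image of Lemma \ref{lem:faithful}, $\sigma(p_i)=q_i$, so $\sigma(L_i)=R_i$. Thus $E$ has block form, and each $R_i$ is separable by Lemma \ref{lem:block}.

(3). Write $E(1\ox a)=\sum_jr_j\ox a_j\in R\ox A$. Multiplying on the left by $E$ and using Lemma \ref{lem:faithful}, we get $a=\sum_j\taubar(r_j)a_j\in LA$. So by \eqref{eq:pibarT},
$$
A=LA=(\epsilon\ox\id)T_2(A\ox A).
$$
In particular, the right legs of the values of $T_2$ span $A$. Moreover, $T_2(A\ox A)\subseteq(A\ox A)E\subseteq A\ox AL$ by \eqref{eq:finite}, so that $A=AL$. The remaining claims are the mirror images of these.

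(4). Apply Lemma \ref{lem:block}. By (3), any $a\in A$ is a finite sum $\sum_iap_i$. So $(1\ox a)E=\sum_i(1\ox a)E_i\in R\ox A$, and
$$
\varepsilon(\piR(a))=\sum_i(\varepsilon\ox\epsilon)((1\ox a)E_i)=\sum_i\epsilon(ap_i)=\epsilon(a).
$$
\end{proof}

\begin{remark}
If $A$ is regular, then the coalgebra in part (4) is that of \cite[Theorem 4.4]{BGL}, by \cite[Propositions 4.3 and 4.11]{BGL}. By part (3), the fullness hypothesis can be deleted from all statements about weak multiplier bialgebras in \cite{BGL,B:comod,B:YD}.

The description of the base algebras is complete. Indeed, any separable Frobenius algebra $B$ is the base algebra of a weak bialgebra $B^\op\ox B$ (see \cite[Appendix]{BNS}), and direct sums of weak bialgebras are weak multiplier bialgebras \cite[Example 2.14]{BGL}. So every direct sum of separable Frobenius algebras occurs.
\end{remark}

\section{The monoidal category of modules}\label{sec:modules}

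Following \cite[Section 5]{BGL}, let $M_{(A)}$ be the category of right $A$-modules $V$ which are idempotent ($VA=V$) and non-degenerate ($vA=0$ only for $v=0$). Let ${}_RM_R$ be the monoidal category of firm $R$-bimodules. As $R$ has local units, these are the bimodules with $RV=V=VR$.

The action on an object $V$ of $M_{(A)}$ extends to $\M(A)$ by $(va)m:=v(am)$. This is well-defined by non-degeneracy, and all morphisms are $\M(A)$-linear. Put
$$
v\cdot r:=vr\qquad\text{and}\qquad r\cdot v:=v\sigma^{-1}(r),\qquad\text{for } v\in V,\ r\in R.
$$
Since $R$ and $L$ commute and $AR=A=AL$, this makes $V$ a firm $R$-bimodule. We obtain a faithful functor $U:M_{(A)}\to{}_RM_R$.

\begin{proposition}\label{prop:unit}
The action $r\triangleleft a:=\piR(ra)$ makes $R$ an object of $M_{(A)}$ and makes $\piR:A\to R$ a morphism. The functor $U$ takes this object to the regular $R$-bimodule.
\end{proposition}

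\begin{proof}
By Theorem \ref{thm:main}~(2), Lemma \ref{lem:counit} applies to every $w\in A$. Its mirror image says that $\epsilon(\piR(x)a)=\epsilon(xa)$ for all $x,a\in A$. Since $(1\ox a)E\in R\ox A$, it follows that $\piR(x)\triangleleft a=\piR(xa)$. So the action is associative and idempotent, and $\piR$ is a module map.

Assume that $\piR(xA)=0$. Then $\epsilon(xA)=0$ by Theorem \ref{thm:main}~(4). By \eqref{eq:piR},
$$
a\piR(x)c=(\id\ox\epsilon)((1\ox x)T_2(a\ox c))=0
$$
for all $a,c\in A$, so $\piR(x)=0$. Thus the action is non-degenerate.

Finally, $\piR(xr)=\piR(x)r$ by the mirror image of Lemma \ref{lem:piL}~(3), and $\piR(x\sigma^{-1}(r))=r\piR(x)$ because $(1\ox\sigma^{-1}(r))E=(r\ox 1)E$.
\end{proof}

For objects $V$ and $W$ of $M_{(A)}$, the $A\ox A$-module $V\ox W$ is idempotent. It is non-degenerate by the argument of Lemma \ref{lem:legs}, applied to each factor in turn. Hence it is an $\M(A\ox A)$-module. The following extends \cite[Lemma 5.4 and Proposition 5.5]{BGL}.

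\begin{proposition}\label{prop:product}
Let $\pi:V\ox W\to V\ox_RW$ be the canonical map. The action
$$
(v\ox_Rw)a:=\pi((v\ox w)\Delta(a))
$$
makes $V\ox_RW$ an object of $M_{(A)}$, which $U$ takes to $U(V)\ox_RU(W)$. The map $\theta:v\ox_Rw\mapsto(v\ox w)E$ is an isomorphism from it to $(V\ox W)E$, with $A$ acting via $\Delta$.
\end{proposition}

\begin{proof}
The $A$-module $(V\ox W)E$ is idempotent by the second equality in (iv). If $\xi=\xi E$ and $\xi\Delta(A)=0$, then $\xi(A\ox A)=0$ by the first equality in (iv), so $\xi=0$. Thus $(V\ox W)E$ is an object of $M_{(A)}$, on which $\M(A)$ acts via $\overline\Delta$.

The map $\theta$ is well-defined since $(r\ox 1)E=(1\ox\sigma^{-1}(r))E$, and it is clearly surjective. By \eqref{eq:F},
$$
\pi((v\ox w)E)=\sum_iv\mu(F_i)\ox_Rw=\sum_ivq_i\ox_Rw=v\ox_Rw.
$$
So the restriction of $\pi$ is the inverse of $\theta$. Transporting the action along it gives the stated formula. By \eqref{eq:Deltabase}, $R$ acts on the factor $W$ and $L$ acts on the factor $V$, which proves the claim about $U$.
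\end{proof}

\begin{theorem}\label{thm:modules}
For any weak multiplier bialgebra $A$ over a field, $M_{(A)}$ is a monoidal category with product $\ox_R$ and unit $R$, and the functor $U:M_{(A)}\to{}_RM_R$ is strict monoidal.
\end{theorem}

\begin{proof}
For morphisms $f$ and $g$, the map $f\ox g$ is $\M(A\ox A)$-linear, so $f\ox_Rg$ is $A$-linear. It remains to see that the associativity and unit constraints of ${}_RM_R$ are $A$-linear.

Applying $\theta$ twice identifies both $(V\ox_RW)\ox_RZ$ and $V\ox_R(W\ox_RZ)$ with $(V\ox W\ox Z)E^{(3)}$. In both cases, the class of $v\ox w\ox z$ goes to $(v\ox w\ox z)E^{(3)}$. An element $a\in A$ acts by $(\overline{\Delta\ox\id})\Delta(a)$ in the first case and by $(\overline{\id\ox\Delta})\Delta(a)$ in the second. Multiplied by $b\ox 1\ox 1$ on the left and by $1\ox 1\ox c$ on the right, these multipliers become the two sides of (ii) evaluated on $b\ox a\ox c$. So they are equal, and the associativity constraint is $A$-linear.

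Define $f:A\ox A\to A$ by $f(x\ox y):=x\piR(y)$. By \eqref{eq:piR}, $f(z)c=(\id\ox\epsilon)(z\Delta(c))$ for $z\in A\ox A$ and $c\in A$. As $\Delta$ is multiplicative, this gives $f(z\Delta(a))=f(z)a$. For $v\in V$, the map $h_v:A\ox A\to V\ox R$, $x\ox y\mapsto vx\ox\piR(y)$ is $\M(A\ox A)$-linear, so $(\pi h_v(z))a=\pi h_v(z\Delta(a))$. The elements $\pi h_v(z)$ span $V\ox_RR$, and the right unit constraint takes $\pi h_v(z)$ to $vf(z)$. Hence it is $A$-linear.

The left unit constraint takes $\piR(x)\ox_Rvy$ to $vg(x\ox y)$, where $g(x\ox y):=y\pibarL(x)$. By \eqref{eq:pibarT}, $g(z)c=(\epsilon\ox\id)(z\Delta(c))$. So the same argument applies.
\end{proof}

\section{Separability idempotents}\label{sec:sep}

The proof of Theorem \ref{thm:main} uses both equalities in (vi), so it does not apply directly to weak multiplier Hopf algebras. In this section we reach the block form from other hypotheses.

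\begin{definition}[{\cite[Definitions 1.1 and 1.4]{VD:sep}}]\label{def:sep}
Let $B$ and $C$ be algebras with local units. An idempotent $E\in\M(B\ox C)$ is a {\em separability idempotent} if the following hold.
\begin{itemize}
\item[(s1)] The elements $E(1\ox c)$, for $c\in C$, lie in $B\ox C$ and their left legs span $B$. The elements $(b\ox 1)E$, for $b\in B$, lie in $B\ox C$ and their right legs span $C$.
\item[(s2)] There are non-degenerate anti-homomorphisms $S_B:B\to\M(C)$ and $S_C:C\to\M(B)$ such that $E(b\ox 1)=E(1\ox S_B(b))$ and $(1\ox c)E=(S_C(c)\ox 1)E$.
\end{itemize}
It is {\em regular} if $S_B$ and $S_C$ are anti-isomorphisms onto $C$ and $B$, respectively.
\end{definition}

In \cite{VD:sep}, where $k=\mathbb C$, the algebras are only assumed to be non-degenerate, and local units are then shown to exist \cite[Proposition 1.10]{VD:sep}. The above form of regularity is one of the equivalent ones in \cite[Section 2]{VD:sep}. The definition is symmetric: the flip of $E$ is a separability idempotent for $C^\op$ and $B^\op$.

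A finite dimensional quotient of an algebra with local units is unital. Below, surjective homomorphisms are extended to the multiplier algebras without a change of notation.

\begin{lemma}\label{lem:count}
Let $E\in\M(B\ox C)$ be a separability idempotent, let $K$ be an ideal of finite codimension in $B$, and let $\pi:B\to B/K$ be the quotient map.
\begin{itemize}
\item[(1)] $E_K:=(\pi\ox\id)(E)$ lies in $B/K\ox C$ and its left leg is $B/K$.
\item[(2)] The anti-homomorphism $s:=\pi S_C:C\to B/K$ is surjective.
\item[(3)] $B=X\oplus K$ for some right ideal $X$.
\end{itemize}
\end{lemma}

\begin{proof}
(1). If $u\in B$ and $\pi(u)=1$, then $E_K=(\pi\ox\id)((u\ox 1)E)\in B/K\ox C$. Its left leg contains the left legs of all $(\pi\ox\id)(E(1\ox c))$, so it is $B/K$ by (s1).

(2) and (3). The kernel $N$ of $s$ is an ideal of finite codimension. Let $\rho:C\to C/N$ be the quotient map. Symmetrically to (1), $E^N:=(\id\ox\rho)(E)$ lies in $B\ox C/N$. Let $X$ be its left leg. It is a right ideal, since $E^N(b\ox 1)=E^N(1\ox\rho S_B(b))$. Moreover,
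\begin{equation}\label{eq:count}
\dim X\leq\dim C/N\leq\dim B/K.
\end{equation}
Write $E_K=\sum_jb_j\ox c_j$. By (s2), $E_K=E_K^2=(\sum_jb_js(c_j)\ox 1)E_K$. So $\sum_jb_js(c_j)=1$ by (1). On the other hand,
$$
\sum_jb_j\ox\rho(c_j)=(\pi\ox\id)(E^N)\in\pi(X)\ox C/N.
$$
As $s$ factorizes through $\rho$, we conclude that $1$ lies in the right ideal $\pi(X)$. Hence $\pi(X)=B/K$, and both inequalities in \eqref{eq:count} are equalities. So $s$ is surjective and $\pi$ is bijective on $X$.
\end{proof}

\begin{theorem}\label{thm:sep}
Every separability idempotent $E\in\M(B\ox C)$ has block form, with $\taubar=S_B$ and $\sigma=S_C$. In particular, it is regular.
\end{theorem}

\begin{proof}
First we show that every finite dimensional quotient $B/K$ is semisimple. Let $K'/K$ be its radical. By Lemma \ref{lem:count}~(3), $K'$ has a complementary right ideal in $B$, whose image in $B/K$ is complementary to $K'/K$. So the radical is generated by an idempotent, and hence it is zero.

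For $b\in B$, the right ideal $bB$ is spanned by the left legs of the elements $(b\ox 1)E(1\ox c)$. So it lies in the left leg of $(b\ox 1)E$, and it is finite dimensional. Therefore $K_b:=\{x\in B\mid bBx=0\}$ is an ideal of finite codimension. By the existence of local units, $bK_b=0$ and $\bigcap_bK_b=0$. A nilpotent ideal of $B$ vanishes in each of the semisimple algebras $B/K_b$, so it is zero.

Now write $B=X\oplus K_b$ with a right ideal $X$. Then $XK_b\subseteq X\cap K_b=0$. So the two-sided ideal $K_bX$ has square zero, and $K_bX=0$. Thus $X$ is a two-sided ideal, isomorphic to $B/K_b$, and $b\in bB=bX\subseteq X$. This shows that $B$ is a sum of finite dimensional semisimple ideals. Hence $B=\bigoplus_iB_i$, with finite dimensional simple algebras $B_i$ with units $q_i$. Symmetrically, $C=\bigoplus_jC_j$ with units $p_j$.

Apply Lemma \ref{lem:count} to the projection $B\to B_i$. The map $C\to B_i$, $c\mapsto q_iS_C(c)$ is a surjective anti-homomorphism. So it is bijective on exactly one summand $C_{i'}$ and zero on the others. By (s2), the other summands of $C$ annihilate the right leg of $E_i:=E(q_i\ox 1)=(q_i\ox 1)E$. Hence $E_i\in B_i\ox C_{i'}$. Its left leg is $B_i$, so its right leg is $C_{i'}$ by comparing dimensions. In particular, $E(q_i\ox p_j)\neq 0$ if and only if $j=i'$. By symmetry, for each $j$ there is exactly one such $i$. So $i\mapsto i'$ is a bijection and $E_i=E(1\ox p_{i'})$. It follows that $S_C$ maps $C_{i'}$ bijectively to $B_i$. Symmetrically, $S_B$ maps $B_i$ bijectively to $C_{i'}$.
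\end{proof}

\section{Weak multiplier Hopf algebras}\label{sec:hopf}

In this section $k=\mathbb C$, as in \cite{VDW1,VDW2}. By \cite[Definition 1.14]{VDW1}, a {\em weak multiplier Hopf algebra} is an idempotent non-degenerate algebra $A$ with data $\Delta,\epsilon,E$ which obey (i)--(v), such that $\Delta$ is full and
\begin{gather}
T_1(A\ox A)=E(A\ox A),\qquad T_2(A\ox A)=(A\ox A)E,\label{eq:range}\\
\mathsf{Ker}(T_1)=\mathsf{Im}(\id-G_1),\qquad\mathsf{Ker}(T_2)=\mathsf{Im}(\id-G_2).\label{eq:kernel}
\end{gather}
(Axiom (iv) is in fact a consequence of \eqref{eq:range}.) Here $G_1$ is the linear endomorphism of $A\ox A$ characterized by
\begin{equation}\label{eq:G}
(G_1\ox\id)(\Delta_{13}(a)(1\ox b\ox c))=\Delta_{13}(a)(1\ox E)(1\ox b\ox c),
\end{equation}
and $G_2$ is its mirror image \cite[Proposition 1.11]{VDW1}. Axiom (vi) is not assumed.

We use the following result of Van Daele and Wang \cite[Section 2, in particular Proposition 2.3 and Theorem 2.18]{VDW2}, which needs no regularity. The source and target algebras $B$ and $C$ of a weak multiplier Hopf algebra are subalgebras of $\M(A)$ with $A=AB=BA=AC=CA$. The element $E$ is a separability idempotent in $\M(B\ox C)\subseteq\M(A\ox A)$, and $\overline\Delta(b)=(1\ox b)E$ for $b\in B$.

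\begin{theorem}\label{thm:hopf}
Every weak multiplier Hopf algebra is a weak multiplier bialgebra. In particular, its counit obeys \eqref{eq:wm}.
\end{theorem}

\begin{proof}
We begin as in \cite[Theorem 2.9]{BGL}. By \eqref{eq:range} we can write $E(b\ox c)=T_1(z)$. Then $\Delta(a)(b\ox c)=T_1((a\ox 1)z)$. Applying $\epsilon\ox\id$ to both equalities gives the first equality in (vi). In the same way, the condition on the range of $T_2$ gives \eqref{eq:piR}.

It remains to prove the second equality in (vi). By Theorem \ref{thm:sep}, $E\in\M(B\ox C)$ has block form. Let $\varepsilon:B\to k$ be as in Lemma \ref{lem:block}. Since $A=AB=AC$, we have finite sums
$$
(a\ox 1)E=\sum_i(a\ox 1)E_i\in A\ox C,\qquad(1\ox a)E=\sum_i(1\ox a)E_i\in B\ox A.
$$
Hence $\piR(a)=(\id\ox\epsilon)((1\ox a)E)$ lies in $B$, and $\varepsilon(\piR(a))=\epsilon(a)$. For $b\in B$ we have $(x\ox ab)\Delta(c)=(x\ox a)\Delta(bc)$, so \eqref{eq:piR} gives $\piR(ab)=\piR(a)b$. Thus $\epsilon(ab)=\varepsilon(\piR(a)b)$.

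Fix $a\in A$ and put $l:=\sigma^{-1}(\piR(a))\in C$. Then
\begin{equation}\label{eq:l}
(\epsilon\ox\id)((a\ox 1)E)=\sum_i(\varepsilon\ox\id)((\piR(a)\ox 1)E_i)=\sum_i(\varepsilon\ox\id)((1\ox l)E_i)=l.
\end{equation}
Define $\lambda:A\to A$ by $\lambda(w):=(\epsilon\ox\id)T_2(a\ox w)$. Evaluate both sides of (ii) on $x\ox y\ox d$, multiply on the left by $1\ox a\ox 1$, and apply $\id\ox\epsilon\ox\id$. By \eqref{eq:piR}, the left hand side becomes
$$
(x\piR(a)\ox 1)\Delta(y)(1\ox d)=(1\ox l)T_2(x\ox y)(1\ox d).
$$
The right hand side becomes $((\id\ox\lambda)T_2(x\ox y))(1\ox d)$. So $\lambda(w)=lw$ for $w$ in the right leg of any $T_2(x\ox y)$, and by fullness for all $w\in A$. Together with \eqref{eq:l}, this shows that both sides of the second equality in (vi) are equal to $blc$, for all $b,c\in A$.

Finally, by \eqref{eq:pibarT} and \eqref{eq:counit}, the left hand side of \eqref{eq:wm} is $\epsilon(\pibarL(a)bc)=\epsilon(abc)$.
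\end{proof}

In the next corollary, the tensor products over $R$ and $L$ are taken with respect to the multiplication in $\M(A)$. For regular and full comultiplications, compare \cite[Proposition 6.2 and Theorem 6.8]{BGL}.

\begin{corollary}
The weak multiplier Hopf algebras are precisely those weak multiplier bialgebras for which $T_1$ and $T_2$ induce bijections
$$
A\ox_RA\to E(A\ox A)\qquad\text{and}\qquad A\ox_LA\to(A\ox A)E.
$$
\end{corollary}

\begin{proof}
By Theorem \ref{thm:hopf} we may assume that $A$ is a weak multiplier bialgebra. Then $\Delta$ is full by Theorem \ref{thm:main}. So it is enough to show that $\mathsf{Im}(\id-G_1)$ is the kernel of the canonical map $\pi:A\ox A\to A\ox_RA$; the claim for $G_2$ is the mirror image.

Substitute the finite sum $E(b\ox c)=\sum_iE_i(b\ox c)$ in \eqref{eq:G} and use $\Delta(a)(1\ox l)=\Delta(a)(\taubar^{\,-1}(l)\ox 1)$. Since $F_i$ is the flip of $(\id\ox\taubar^{\,-1})E_i$, we obtain
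$$
G_1(a\ox b)=\sum_i(a\ox 1)F_i(1\ox b).
$$
By \eqref{eq:F}, $G_1$ vanishes on $\mathsf{Ker}(\pi)$ and $\pi G_1=\pi$. Hence $\mathsf{Im}(\id-G_1)=\mathsf{Ker}(\pi)$.
\end{proof}

In \cite{BGL}, the regular weak multiplier bialgebras with an antipode are proposed as a class between the regular weak multiplier Hopf algebras (those whose antipode is a bijection $A\to A$) and the arbitrary ones. We can now identify this class.

\begin{corollary}\label{cor:intermediate}
A weak multiplier Hopf algebra $A$, with antipode $S:A\to\M(A)$, is a regular weak multiplier bialgebra with an antipode in the sense of \cite{BGL} if and only if $S(A)\subseteq A$.
\end{corollary}

\begin{proof}
Assume that $S(A)\subseteq A$. Then \cite[(1.3) and (1.4)]{VDW2} read
$$
\Delta(a)(b\ox 1)=T_1(\id\ox S)T_2(a\ox b),\qquad(1\ox a)\Delta(b)=T_2(S\ox\id)T_1(a\ox b).
$$
So $\Delta$ is regular, and $A$ is a regular weak multiplier bialgebra by Theorem \ref{thm:hopf}. The generalized inverses of $T_1$ and $T_2$ which define $S$ (see \cite[Proposition 2.3]{VDW1}) are the data of \cite[Theorem 6.8~(1)]{BGL}. Hence $S$ is an antipode in the sense of \cite{BGL}.

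Conversely, the antipode of a regular weak multiplier bialgebra is anti-multiplicative and obeys $\mu(S\ox\id)T_1=\mu(\piR\ox\id)$ and $S(\pibarL(b)a)=S(a)\piR(b)$; see \cite[Theorems 6.8 and 6.12, Lemma 6.14]{BGL}. So for all $a,b,c\in A$,
$$
S(\pibarL(b)a)c=S(a)\,\mu(S\ox\id)T_1(b\ox c)=\big(\mu(S\ox\id)(\Delta(b)(a\ox 1))\big)c.
$$
Since $\Delta(b)(a\ox 1)\in A\ox A$, this gives $S(LA)\subseteq A$. By Theorem \ref{thm:main}, $LA=A$.
\end{proof}

We do not decide here whether the inclusion $S(A)\subseteq A$ in Corollary \ref{cor:intermediate} can fail.

\end{document}
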